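\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title[Gevrey regularity for the relativistic Landau equation]
{The optimal Gevrey regularizing effect for the\\ inhomogeneous relativistic Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
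We study the smoothness of solutions to the spatially inhomogeneous relativistic Landau equation on the torus. Without any smallness assumption, we prove that a solution which decays exponentially in the momentum, and whose density is bounded from below, belongs to the Gevrey class of index $7/2$ for positive times. For the decay $e^{-\beta|p|^\theta}$ with $0<\theta\le1$, the index in the position variable is $\min\{\frac12+\frac3\theta,\,2+\frac2\theta\}$. These indices are optimal for the nonlinear equation: for generic smooth data near the J\"uttner equilibrium, even the particle density belongs to no smaller Gevrey class on any open set. As far as we know, only $C^\infty$ smoothing was previously available for this equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the spatially inhomogeneous relativistic Landau equation
\begin{equation}\label{eq}
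\left\{
\begin{array}{l}
\partial_t f+v\cdot\nabla_x f=Q(f,f),\\
f|_{t=0}=f_{\ini},
\end{array}
\right.
\end{equation}
for a distribution $f=f(t,x,p)\ge0$ of particles with position $x\in\T^3=(\R/2\pi\mathbb Z)^3$ and momentum $p\in\R^3$. The rest mass and the speed of light are equal to one. The energies and velocities associated with two momenta $p,q$ are
$$
p_0=\sqrt{1+|p|^2},\quad v=\frac p{p_0},\qquad q_0=\sqrt{1+|q|^2},\quad w=\frac q{q_0}.
$$
The collision operator, due to Beliaev and Budker, describes Coulomb collisions in a hot plasma. It reads
$$
Q(g,h)(p)=\nabla_p\cdot\int_{\R^3}\Phi(p,q)\big(g(q)\nabla_ph(p)-h(p)\nabla_qg(q)\big)\,dq,
$$
where, with $\tau=p_0q_0-p\cdot q\ge1$ and $r=\sqrt{\tau^2-1}$,
\begin{equation}\label{Phi}
\Phi=\frac{\tau^2}{p_0q_0r^3}\,S,\qquad
S=r^2I-(p-q)\otimes(p-q)+(\tau-1)(p\otimes q+q\otimes p).
\end{equation}
The J\"uttner distribution $\mu(p)=e^{-p_0}$ satisfies $Q(\mu,\mu)=0$. We denote the particle density by
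$$
\rho_f(t,x)=\int_{\R^3}f(t,x,p)\,dp.
$$
See \cite{Lemou,SG,ST} for the physical background and the structure of the kernel.

The operator $Q(f,\cdot)$ is a diffusion in $p$, and its interaction with the transport is expected to regularize the solution in $x$ as well. The strength of this effect is measured by the Gevrey classes $G^s$, which consist of the smooth functions $u$ such that
$$
\exists C>0,\ \forall\alpha,\qquad \|\partial^\alpha u\|_{L^\infty}\le C^{|\alpha|+1}(|\alpha|!)^s .
$$

For non-relativistic equations near a Maxwellian, this question has been studied in detail. Morimoto-Xu \cite{MX} proved analytic smoothing for the inhomogeneous Landau equation with Maxwellian molecules, and Cao-Li-Xu \cite{CaoLX} treated hard potentials. Chen-Li-Xu \cite{CLX} reached the index $\max\{1,\frac1{2\nu}\}$ for the Boltzmann equation with hard potentials and an angular singularity of order $2\nu$. For soft potentials the diffusion weakens at large velocities, and the index depends on the decay of the solution. Such results were obtained by He-Ji-Li \cite{HJL} for the Boltzmann equation, with sharpness shown on a model equation, and by Cao-Xu-Xu \cite{CXX} for the Landau equation. He-Ji \cite{HJ} showed that slowly decaying data may gain only finitely many derivatives.

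Much less is known in the relativistic case. Lemou \cite{Lemou} analyzed the linearized operator. Strain-Guo \cite{SG} constructed global solutions near equilibrium for the relativistic Landau-Maxwell system, and Yu \cite{Yu} studied their smoothness. For linear relativistic Fokker-Planck equations, we mention the H\"older estimates of Zhu \cite{Zhu} and the weighted first order regularization of Arnold-Toshpulatov \cite{AT}. The finite speed of propagation, established near equilibrium by Lyu-Sun-Wu \cite{LSW}, rules out analytic smoothing in $x$. Vacuum filling and regularity up to the light cone are the subject of the preprint \cite{Vac}.

The result closest to ours is due to Henderson-Snelson-Tarfulea-Taskovi\'c \cite[Theorems 1.1 and 1.2]{HSTT}. They considered bounded classical solutions on $[0,T]$ whose density is bounded from below and whose energy density $\int p_0f\,dp$ is bounded from above, and proved the following.
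\begin{itemize}
\item[(a)] If $p_0^kf_{\ini}$ is bounded for every $k$, then $f$ is $C^\infty$ for $t>0$. Moreover, $p_0^k\partial^\alpha_{t,x,p}f$ is bounded on $[t_0,T]$ for all $k$, $\alpha$ and $t_0>0$.
\item[(b)] If $e^{\beta p_0}f_{\ini}$ is bounded, then $e^{\beta p_0}f$ is bounded on $[0,T]$.
\end{itemize}
This leaves open whether the solutions have any Gevrey regularity and, if so, what the best index is. We answer both questions. For $0<\theta\le1$, set
\begin{equation}\label{sigma}
\sigma_1=\frac12+\frac3\theta,\qquad \sigma_2=2+\frac2\theta,\qquad \sigma=\min\{\sigma_1,\sigma_2\}.
\end{equation}
A classical solution is understood to be $C^1$ in $(t,x)$ and $C^2$ in $p$.

\begin{theorem}[{\bf Gevrey regularity}]\label{Main}
Let $0<\theta\le1$ and $0<T<+\infty$. Let $f$ be a classical solution of \eqref{eq} on $[0,T]$ such that
\begin{equation}\label{hyp}
0\le f(t,x,p)\le M_0e^{-\beta p_0^\theta},\qquad \rho_f(t,x)\ge m_0,
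\end{equation}
for some positive constants $M_0,\beta,m_0$. Then for every $0<t_0<T$ there is $C>0$ such that, for all $t_0\le t\le T$ and $\alpha,\gamma\in\mathbb N^3$,
\begin{equation}\label{main-est}
\|p_0^5\,\partial_x^\alpha\partial_p^\gamma f(t)\|_{L^\infty(\T^3\times\R^3)}
\le C^{|\alpha|+|\gamma|+1}(|\alpha|!)^{\sigma}(|\gamma|!)^{\sigma_1}.
\end{equation}
In particular $\rho_f(t)\in G^\sigma(\T^3)$. If $\theta=1$, then $f(t)\in G^{7/2}(\T^3\times\R^3)$.
\end{theorem}

Let $\mathcal D_\theta$ be the set of nonnegative smooth functions on $\T^3\times\R^3$ for which all the norms $\|e^{p_0^\theta}\partial^\alpha_{x,p}f_{\ini}\|_{L^\infty}$ are finite. These norms make it a complete metric space, and it contains $\mu$.

\begin{theorem}[{\bf Optimality}]\label{Optimal}
Let $0<\theta\le1$. There are an open neighborhood $\cU$ of $\mu$ in $\mathcal D_\theta$ and a constant $c_*>0$ with the following properties. Every $f_{\ini}\in\cU$ generates a classical solution of \eqref{eq} on $[0,1]$ which satisfies \eqref{hyp}. For $f_{\ini}$ in a dense $G_\delta$ subset of $\cU$, and for every nonempty open set $O\subset(0,1)\times\T^3$,
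\begin{equation}\label{opt-est}
\limsup_{N\to\infty}\left(\frac{\|\partial_{x_1}^N\rho_f\|_{L^\infty(O)}}{(N!)^\sigma}\right)^{1/N}\ge c_*.
\end{equation}
Thus $\sigma$ cannot be replaced by a smaller number in \eqref{main-est}.
\end{theorem}

We add a few comments on these statements.

\begin{remark}\
\begin{itemize}
\item[(1)] By (b), the solutions considered in \cite{HSTT} belong to $G^{7/2}$ as soon as they are periodic and start below a J\"uttner distribution. For large data, our result is conditional in the same way as theirs.
\item[(2)] For $\theta=1$, the data in Theorem \ref{Optimal} have the form $\mu(1+g)$, where $g$ is small and has bounded derivatives of all orders. We claim optimality only in the position variable.
\item[(3)] The two indices in \eqref{sigma} cross at $\theta=2/3$. Here is a heuristic explanation. The diffusion is uniformly elliptic in $p$, but the velocity saturates. Consider a wave of frequency $k$ carried by particles with momentum of size $P$ parallel to $k$. In unit time, the transverse diffusion damps it by $\exp(-c|k|^{1/2}P^{-1})$ and the longitudinal diffusion by $\exp(-c|k|^2P^{-6})$. The proportion of such particles is $\exp(-cP^\theta)$, and
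$$
\inf_{P\ge1}\big(P^\theta+|k|^{1/2}P^{-1}+|k|^2P^{-6}\big)\approx|k|^{1/\sigma}.
$$
\item[(4)] For the index $\sigma_1$ we use the time-dependent vector fields of \cite{CLX}, written in the variable $v$. The passage from $p$ to $v$ also appears in \cite{HSTT}, and differentiating the kernel along the diagonal goes back to \cite{SG}. Trading decay for regularity, and placing rough data at large velocities, are ideas found in \cite{HJ,HJL}.
\end{itemize}
\end{remark}

The remaining sections are organized in the following way. Section \ref{S2} contains a Leibniz formula and weighted estimates for the collision operator. In Section \ref{S3}, we estimate the linearized equation and construct solutions near equilibrium. Theorems \ref{Main} and \ref{Optimal} are proved in Sections \ref{S4} and \ref{S5} respectively. The Appendix collects the formulas for the kernel and two elementary inequalities.

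\section{Analysis of the relativistic Landau collision operator}\label{S2}

We first fix the notation. Set $\cT=\partial_t+v\cdot\nabla_x$ and $\Psi=\nabla_q\cdot\Phi$. An integration by parts in $q$ gives
$$
Q(g,h)=\nabla_p\cdot\big(a[g]\nabla_ph+B[g]h\big),\qquad a[g]=\int\Phi g\,dq,\quad B[g]=\int\Psi g\,dq.
$$
The map $p\mapsto v$ sends $\R^3$ onto the open unit ball, with Jacobian matrix
$$
J(v)=(1-v\cdot v)^{1/2}(I-v\otimes v),\qquad \det J=p_0^{-5}.
$$
Thus $p_0^5h$ is the density of $h\,dp$ with respect to $dv$. We introduce the commuting operators
$$
D_ih=p_0^{-5}\partial_{v_i}(p_0^5h)=\nabla_p\cdot\big(p_0(e_i+p_ip)h\big),\qquad i=1,2,3,
$$
which satisfy
\begin{equation}\label{D}
[\cT,D_i]=-\partial_{x_i},\qquad |D_ih|\le5p_0^3\big(|\nabla_ph|+|h|\big).
\end{equation}

\begin{definition}
A smooth function $\omega=\omega(p)$ is an $L$-admissible weight if $\omega\ge p_0^5$ and $|\nabla\omega|\le L\omega$. For $u=u(t,x,p)$ and $j=-1,0,1$, we write
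$$
\|u\|_{\omega,j}=\|\omega u\|_{L^2([0,T];H^2_xH^j_p)},\qquad
\|u\|_{\omega,\infty}=\|\omega u\|_{L^\infty([0,T];H^2_xL^2_p)}.
$$
\end{definition}

The following ellipticity is known, see \cite{ST}. Under our assumptions it has a short proof.

\begin{lemma}\label{elliptic}
If $0\le g\le M_0e^{-\beta p_0^\theta}$ and $\int g\,dp\ge m_0$, then $a[g]\ge c_0I$ on $\R^3$, where $c_0>0$ depends only on $M_0,\beta,\theta,m_0$.
\end{lemma}

\begin{proof}
Let $|\xi|=1$. By \eqref{form} we have $S\xi\cdot\xi\ge p_0^2|(v-w)\wedge\xi|^2$. Since $\tau^2r^{-3}\ge\tau^{-1}\ge(2p_0q_0)^{-1}$,
$$
a[g]\xi\cdot\xi\ge\frac12\int q_0^{-2}|(v-w)\wedge\xi|^2g(q)\,dq.
$$
Choose $R$ so that $\{q_0\ge R\}$ carries a mass at most $m_0/4$. The measure $g\,dq$ has a bounded density in the ball $|w|<1$. Hence the tube $\{|(v-w)\wedge\xi|\le\epsilon\}$ also carries a mass at most $m_0/4$, for some $\epsilon>0$ independent of $v$ and $\xi$. We may take $c_0=m_0\epsilon^2/(4R^2)$.
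\end{proof}

\begin{lemma}\label{Leibniz}
There are bilinear operators
$$
Q_\gamma(g,h)=\nabla_p\cdot\int\big(\Phi_\gamma(p,q)\nabla_ph(p)+\Psi_\gamma(p,q)h(p)\big)g(q)\,dq,\qquad\gamma\in\mathbb N^3,
$$
with $Q_0=Q$, such that for Schwartz functions $g,h$,
\begin{equation}\label{Leib}
D_iQ_\gamma(g,h)=Q_\gamma(D_ig,h)+Q_\gamma(g,D_ih)+Q_{\gamma+e_i}(g,h).
\end{equation}
Moreover, with $l=|\gamma|$ and an absolute constant $C$,
\begin{equation}\label{ker-gamma}
\frac{|\Phi_\gamma|}{1+|p-q|^{-1}}+\frac{|\Psi_\gamma|}{1+|p-q|^{-2}}\le C^{l+1}\,l!\,\max(p_0,q_0)^{2l}\,q_0^3.
\end{equation}
\end{lemma}

\begin{proof}
Put $G(w)=q_0^5g(q)$ and $H(v)=p_0^5h(p)$. The change of variables gives
$$
p_0^5Q(g,h)=\nabla_v\cdot\int_{|w|<1}\big(\mathcal A(v,w)\nabla_vH+\mathcal B(v,w)H\big)G(w)\,dw,
$$
with $\mathcal A=J\Phi J$, $\mathcal B=J(\Psi-5p_0^{-1}\Phi v)$ and $J=J(v)$. Define $Q_\gamma$ by the same formula, with $\mathcal A,\mathcal B$ replaced by
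$$
(\mathcal A_\gamma,\mathcal B_\gamma)(v,w)=\partial_\zeta^\gamma\big[(\mathcal A,\mathcal B)(v+\zeta,w+\zeta)\big]\big|_{\zeta=0}.
$$
This corresponds to $\Phi_\gamma=J^{-1}\mathcal A_\gamma J^{-1}$ and $\Psi_\gamma=J^{-1}\mathcal B_\gamma+5p_0^{-1}\Phi_\gamma v$.

Fix $p\ne q$ and let $z=v-w$. We replace $(v,w)$ by $(v+\zeta,w+\zeta)$, where $\zeta\in\mathbb C^3$, $|\zeta|\le\epsilon\max(p_0,q_0)^{-2}$, and $\epsilon$ is a small absolute constant. The scalar product is extended bilinearly, and $z$ does not change. Each of the quantities
$$
p_0^{-2}=1-v\cdot v,\quad q_0^{-2}=1-w\cdot w,\quad \frac{\tau}{p_0q_0}=1-v\cdot w,\quad
\frac{r^2}{p_0^2q_0^2}=z\cdot z-(z\wedge v)\cdot(z\wedge v)
$$
is then multiplied by $1+O(\epsilon)$, because the third is at least $p_0^{-2}/2$ and the fourth is at least $p_0^{-2}|z|^2$. So $p_0$, $q_0$, $\tau$, $r$ and $\tau-1=r^2/(\tau+1)$ are holomorphic in $\zeta$, and they too are multiplied by $1+O(\epsilon)$. Since $|(I-v\otimes v)^{-1}|=p_0^2$, we also have
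\begin{equation}\label{JJ}
J(v)^{-1}J(v+\zeta)=I+O(\epsilon),\qquad J(v+\zeta)J(v)^{-1}=I+O(\epsilon).
\end{equation}
The shifted momenta $p^\zeta,q^\zeta$ satisfy $|p^\zeta|\le2p_0$ and $|q^\zeta|\le2q_0$. The differential of $p\mapsto p^\zeta$ is $J(v+\zeta)^{-1}J(v)$, and \eqref{JJ} holds on the whole segment $[p,q]$. Hence $|p^\zeta-q^\zeta|\le2|p-q|$.

The proof of Lemma \ref{kernel} bounds $\Phi$ and $\Psi$ in terms of the moduli of these quantities only. Therefore \eqref{ker-bound} holds for the shifted kernels, with a larger constant. Now \eqref{JJ} and Cauchy's inequalities give \eqref{ker-gamma}.

Finally, extend $G$ by zero, which gives a smooth function, and substitute $w=v-z$ in the integral. By \eqref{ker-gamma} we may differentiate in $v_i$ under the integral sign. This yields \eqref{Leib}.
\end{proof}

\begin{lemma}\label{bilinear}
Let $\omega,\omega',\omega''$ be $L$-admissible, let $l=|\gamma|$, and suppose that for some constant $\Omega$,
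$$
p_0^{2l+5}\le\Omega\,\omega',\qquad p_0^{2l}\omega\le\Omega\,\omega'',\qquad\omega\le\omega''.
$$
Then, with $C$ depending only on $L$,
\begin{align}
\|\omega Q_\gamma(g,h)\|_{H^{-1}_p}&\le C^{l+1}l!\,\Omega\,\|\omega'g\|_{L^2_p}\|\omega''h\|_{H^1_p},\label{bil-1}\\
\|Q_\gamma(g,h)\|_{\omega,-1}&\le C^{l+1}l!\,\Omega\,\|g\|_{\omega',\infty}\|h\|_{\omega'',1}.\label{bil-2}
\end{align}
\end{lemma}

\begin{proof}
Write $Q_\gamma(g,h)=\nabla_p\cdot X$. Then $\|\omega\nabla\cdot X\|_{H^{-1}}\le(1+L)\|\omega X\|_{L^2}$. The assumptions imply
$$
\max(p_0,q_0)^{2l}q_0^5\,\omega(p)\le\Omega\,\omega'(q)\omega''(p).
$$
Set $k_j(z)=1+|z|^{-j}$ and $\tilde g=q_0^{-2}\omega'|g|$. From \eqref{ker-gamma} we get
$$
\omega|X|\le C^{l+1}l!\,\Omega\,\big((k_1*\tilde g)\,\omega''|\nabla h|+(k_2*\tilde g)\,\omega''|h|\big).
$$
We have $\|\tilde g\|_{L^1\cap L^2}\le C\|\omega'g\|_{L^2}$. By Young's inequality, the same quantity bounds $k_1*\tilde g$ in $L^\infty$ and $k_2*\tilde g$ in $L^\infty+L^3$. The embedding $H^1(\R^3)\subset L^6(\R^3)$ gives \eqref{bil-1}. Then \eqref{bil-2} follows from the Leibniz rule in $x$ and the embeddings $H^2(\T^3)\subset L^\infty(\T^3)$ and $H^1(\T^3)\subset L^4(\T^3)$, which hold for functions with values in a Hilbert space.
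\end{proof}

\section{The linearized equation and local existence}\label{S3}

The aim of this section is an estimate for the linearized operator
$$
\cL_fu=\cT u-Q(f,u)-Q(u,f),
$$
in the norm
$$
\cE_{\omega,\lambda}(u)=\|u\|_{\omega,\infty}+\|u\|_{\omega,1}+\lambda^{1/2}\|u\|_{\omega,0}
+\|p_0^{-1/2}(-\Delta_x)^{1/8}u\|_{\omega,0}.
$$

\begin{proposition}[{\bf Linear estimate}]\label{linear}
Let $\omega$ be $L$-admissible. Assume that $a[f]\ge c_0I$, and that $p_0^2\,\omega\,|\partial_x^\alpha\partial_p^\gamma f|\le L$ for $|\alpha|\le2$, $|\gamma|\le1$. There are $\lambda_0,C_0\ge1$, depending only on $c_0$ and $L$, such that the following holds. If $\lambda\ge\lambda_0$, if $u$ is smooth with all its derivatives in $L^2(\omega^2dt\,dx\,dp)$, and if $(\cL_f+\lambda)u=g_1+g_2$, then
\begin{equation}\label{lin-est}
\cE_{\omega,\lambda}(u)\le C_0\big(\|\omega u(0)\|_{H^2_xL^2_p}+\|g_1\|_{\omega,-1}+\lambda^{-1/2}\|g_2\|_{\omega,0}\big).
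\end{equation}
\end{proposition}

\subsection{Regularity in the position variable}
The last term of $\cE_{\omega,\lambda}$ comes from a transfer of regularity in the spirit of \cite{Bouchut}. We need its exact dependence on large momenta.

\begin{lemma}\label{subelliptic}
Let $k\in\mathbb Z^3$ and $\lambda>0$. Let $u\in C([0,T];L^2(\R^3))\cap L^2([0,T];H^1(\R^3))$ satisfy $(\partial_t+ik\cdot v+\lambda)u=g_1+g_2$. Then, with an absolute constant $C$,
$$
\big\||k|^{1/4}p_0^{-1/2}u\big\|_{L^2_{t,p}}\le C\big(\|u\|_{L^2_tH^1_p}+\|u(0)\|_{L^2_p}+\|u(T)\|_{L^2_p}+\|g_1\|_{L^2_tH^{-1}_p}+\lambda^{-1/2}\|g_2\|_{L^2_{t,p}}\big).
$$
\end{lemma}

\begin{proof}
Only the region $p_0\le|k|^{1/2}$ has to be considered. Write $g_1=G_0+\nabla_p\cdot G$, with $G_0$ and $G$ bounded in $L^2_{t,p}$ by $\|g_1\|_{L^2_tH^{-1}_p}$. Extend all functions by zero outside $[0,T]$ and take the Fourier transform in time, with dual variable $\xi$. We get
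\begin{equation}\label{time-F}
\big(\lambda+i\xi+ik\cdot v\big)\hat u=\nabla_p\cdot\hat G+Y,\qquad Y=\hat G_0+\hat g_2+u(0)-e^{-iT\xi}u(T).
\end{equation}
Let $p^*$ be a point of the region, with energy $P$ and velocity $v^*$. Let $\mathbb B$ be the ball of center $p^*$ and radius $d=P^{1/2}|k|^{-1/4}\le1$. For $|y|\le1$, define
$$
\psi(y)=d^2\big(\lambda+i\xi+ik\cdot v(p^*+dy)\big),\qquad \mathsf n=\|\psi\|_{C^3}.
$$
We have $\nabla_p(k\cdot v)=p_0^{-1}(k-(k\cdot v)v)$ and $\Delta_pv=-(2+3p_0^{-2})p_0^{-2}v$. As $d^4|k|=P^2$, it follows that
$$
|\nabla\psi(0)|+|\Delta\psi(0)|\ge\frac Pd\Big(1-\frac{|k\cdot v^*|}{|k|}\Big)+2\frac{|k\cdot v^*|}{|k|}\ge1 .
$$
Also $|\nabla^3\psi|\le Cd^5|k|P^{-3}\le C$. Thus $\psi/\mathsf n$ has norm one in $C^3$ and norm at least $c$ in $C^2$. By the Arzel\`a-Ascoli theorem, the function $\chi=(1-|y|^2)|\psi|^2\mathsf n^{-2}$, which takes values in $[0,1]$, has mean value at least $c'>0$ on $\mathbb B$. The Poincar\'e inequality gives
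$$
\|\hat u\|_{L^2(\mathbb B)}\le Cd\|\nabla_p\hat u\|_{L^2(\mathbb B)}+C|\mathbb B|^{-1/2}\Big|\int_{\mathbb B}\hat u\chi\,dp\Big|.
$$
To bound the last integral, we test \eqref{time-F} against $d^2(1-|y|^2)\bar\psi\,\mathsf n^{-2}\in H^1_0(\mathbb B)$. We obtain
\begin{equation}\label{ball}
d^{-1}\|\hat u\|_{L^2(\mathbb B)}\le C\|\nabla_p\hat u\|_{L^2(\mathbb B)}+\frac C{\mathsf n}\big(\|\hat G\|_{L^2(\mathbb B)}+d\|Y\|_{L^2(\mathbb B)}\big).
\end{equation}
Since $\mathsf n\ge c\,(1+d^2\lambda+d^2|\xi+k\cdot v^*|)$, we have
$$
\frac d{\mathsf n}\le\frac1{\mathsf n}\le C,\qquad \frac d{\mathsf n}\le C\lambda^{-1/2},\qquad\int_\R\frac{d^2}{\mathsf n^2}\,d\xi\le C.
$$
These bounds handle respectively the terms $G$ and $G_0$, the term $g_2$, and the boundary terms. Moreover $|k|^{1/4}p_0^{-1/2}\le Cd^{-1}$ on $\mathbb B$. It remains to square \eqref{ball}, integrate in $\xi$, and sum over a Besicovitch covering of the region by such balls.
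\end{proof}

\subsection{Energy estimates}

\begin{proof}[The proof of Proposition \ref{linear}]
By Lemma \ref{kernel}, $a[f]$ and $B[f]$ are bounded. Hence
\begin{equation}\label{coercive}
-\big(Q(f,U),\omega^2U\big)_{L^2_p}\ge\frac{c_0}2\|\omega U\|^2_{H^1_p}-C\|\omega U\|^2_{L^2_p}.
\end{equation}
Denote by $\mathcal N$ the bracket on the right of \eqref{lin-est}. For $|\alpha|\le2$, put
$$
N_\alpha=\|\omega\partial_x^\alpha u\|_{L^\infty_tL^2_{x,p}}+\|\omega\partial_x^\alpha u\|_{L^2_{t,x}H^1_p}+\lambda^{1/2}\|\omega\partial_x^\alpha u\|_{L^2_{t,x,p}}.
$$
The function $U=\partial_x^\alpha u$ satisfies
$$
(\cT+\lambda)U-Q(f,U)=\partial_x^\alpha\big(g_1+g_2+Q(u,f)\big)+\sum_{\alpha'<\alpha}\binom\alpha{\alpha'}Q(\partial_x^{\alpha-\alpha'}f,\partial_x^{\alpha'}u).
$$
We multiply by $\omega^2U$ and integrate. For large $\lambda$, \eqref{coercive} and \eqref{bil-1} give
$$
N_\alpha\le C\Big(\mathcal N+\|u\|_{\omega,0}+\sum_{\alpha'<\alpha}N_{\alpha'}\Big).
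$$
By induction on $|\alpha|$, we find $\sum_\alpha N_\alpha\le C\mathcal N+C\lambda^{-1/2}\sum_\alpha N_\alpha$. For $\lambda\ge\lambda_0$, this bounds the first three terms of $\cE_{\omega,\lambda}(u)$ by $C\mathcal N$. Then $\|Q(f,u)+Q(u,f)\|_{\omega,-1}\le C\mathcal N$ by \eqref{bil-1}. Applying Lemma \ref{subelliptic} to each Fourier coefficient in $x$ of $\omega u$, we bound the fourth term.
\end{proof}

\subsection{The local solution near equilibrium}

\begin{proposition}[{\bf Local existence}]\label{existence}
There is an open neighborhood $\cU$ of $\mu$ in $\mathcal D_\theta$ such that each $f_{\ini}\in\cU$ generates a nonnegative classical solution of \eqref{eq} on $[0,1]$, with
\begin{equation}\label{uniform}
\sum_{|\alpha|\le2}|\partial_{x,p}^\alpha f|\le Ce^{-p_0^\theta/2},\qquad a[f]\ge c_0I,\qquad\rho_f\ge m_0.
\end{equation}
The positive constants $C,c_0,m_0$ are uniform on $\cU$. The map $f_{\ini}\mapsto\rho_f$ is continuous from $\cU$ to $L^\infty([0,1]\times\T^3)$.
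\end{proposition}

\begin{proof}
Take $T=1$ and $\omega_\gamma=p_0^{17-2|\gamma|}e^{3p_0^\theta/4}$ for $|\gamma|\le6$. Write $h_{\alpha\gamma}=\partial_x^\alpha D^\gamma h$. Let $\mathcal X,\mathcal Y,\mathcal Z$ be the completions of the smooth functions with compact support in $p$ for the norms
$$
\sum\|\omega_\gamma h_{\alpha\gamma}\|_{H^2_xL^2_p},\qquad
\sum\big(\|h_{\alpha\gamma}\|_{\omega_\gamma,\infty}+\|h_{\alpha\gamma}\|_{\omega_\gamma,1}\big),\qquad
\sum\|h_{\alpha\gamma}\|_{\omega_\gamma,-1},
$$
where the sums run over $|\alpha|+|\gamma|\le6$. By \eqref{Leib} and \eqref{bil-2} with $\Omega=1$,
\begin{equation}\label{YYZ}
\|Q(g,h)\|_{\mathcal Z}\le C\|g\|_{\mathcal Y}\|h\|_{\mathcal Y}.
\end{equation}
By \eqref{D} and \eqref{Leib}, the commutator $[\cL_\mu,\partial_x^\alpha D^\gamma]h$ involves only the $h_{\alpha'\gamma'}$ with $|\gamma'|<|\gamma|$ and $|\alpha'|+|\gamma'|\le6$. By \eqref{bil-2}, it is bounded in $\|\cdot\|_{\omega_\gamma,-1}$ by their contributions to $\|h\|_{\mathcal Y}$. We apply Proposition \ref{linear} to $e^{-\lambda_0t}h_{\alpha\gamma}$ and argue by induction on $|\gamma|$. This gives
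\begin{equation}\label{XZY}
\|h\|_{\mathcal Y}\le C\big(\|h(0)\|_{\mathcal X}+\|\cL_\mu h\|_{\mathcal Z}\big).
\end{equation}

Next we solve the linear problem. Suppose first that the datum and the source are smooth, compactly supported in $p$, and trigonometric polynomials in $x$. Each Fourier mode satisfies a uniformly parabolic equation in $p$. By \eqref{bil-1}, \eqref{coercive} and Lions' theorem, it has a unique solution $u$ with $\omega u\in C_tL^2_p\cap L^2_tH^1_p$ for all the weights $\omega=p_0^me^{3p_0^\theta/4}$, $m\ge5$. The same holds for every $D^\gamma u$, by induction and mollification. Indeed, at each step $U=D^\gamma u$ is already known to lie in the weighted spaces $L^2_{t,p}$, and $\partial_tU-Q(\mu,U)$ lies in the weighted spaces $L^2_tH^{-1}_p$. Time derivatives are read from the equation. So \eqref{XZY} applies, and by density the solution operator extends to a bounded map from $\mathcal X\times\mathcal Z$ to $\mathcal Y$.

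For $f=\mu+h$, the equation becomes $\cL_\mu h=Q(h,h)$. Set $\cU=\{f_{\ini}\in\mathcal D_\theta:\|f_{\ini}-\mu\|_{\mathcal X}<\varepsilon\}$, which is open in $\mathcal D_\theta$. For small $\varepsilon$, \eqref{YYZ} and the contraction principle give a solution with $\|h\|_{\mathcal Y}\le C\varepsilon$, which is a Lipschitz function of $h(0)\in\mathcal X$.

The $p$-derivatives are combinations of the $D^\gamma$ with polynomially bounded coefficients. Hence $e^{p_0^\theta/2}h$ is $O(\varepsilon)$ in $C([0,1];H^6(\T^3\times\R^3))$, and $H^6\subset C^2_b$. Together with Lemma \ref{elliptic} for $\mu$, this gives \eqref{uniform} and the continuity of $f_{\ini}\mapsto\rho_f$. The equation shows that $\partial_tf$ is continuous. Finally, $f\ge0$ follows from Lemma \ref{Kato} with $\phi=1$.
\end{proof}

\section{Gevrey regularizing effect}\label{S4}

In this section $f$ is as in Theorem \ref{Main}. By the result (a) recalled in the introduction, all derivatives of $f$ are bounded for $t\ge t_0/2$. Interpolating with \eqref{hyp} on unit balls in $p$, we see that each of them is $O(e^{-\beta p_0^\theta/2})$. We move the origin of time to $t_0/2$, and may therefore assume
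\begin{equation}\label{smooth}
|\partial^\alpha_{t,x,p}f|\le C_\alpha e^{-\beta p_0^\theta/2}\quad\text{on }[0,T]\times\T^3\times\R^3,\text{ for all }\alpha.
\end{equation}

\subsection{A priori estimates with a sequence of weights}
Each derivative will consume a power of $p_0$. We store these powers in the infinite products
$$
\omega_n=p_0^5\prod_{i>n}\Big(1+\frac{p_0^3}{R_i^3}\Big),\qquad R_i=Ki^{1/\theta},\qquad n\ge0.
$$
We consider the operators $V=\mathsf a(t)\partial_{x_1}+\mathsf b(t)D_1$ in the following two cases:
\begin{align*}
\text{(I)}\quad&\mathsf a=\frac{t^{\nu+1}}{\nu+1},\quad \mathsf b=t^\nu,\quad\nu\in\{1,2\},&&s=\sigma_1;\\
\text{(II)}\quad&\mathsf a=t^5,\quad \mathsf b=0,&&s=\sigma_2.
\end{align*}

\begin{proposition}\label{Gevrey}
If $K$ is large enough, then in both cases there is $C>0$ such that
$$
\|V^nf\|_{\omega_n,\infty}\le C^{n+1}(n!)^s,\qquad n\ge0.
$$
\end{proposition}

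We begin with the properties of the weights.

\begin{lemma}\label{weights}
For large $K\ge1$, all the $\omega_n$ are $(5+\beta)$-admissible and $\omega_n\le p_0^5e^{\beta p_0^\theta/4}$. Moreover,
\begin{equation}\label{loss}
p_0^j\,\omega_n\le R_n^j\,\omega_{n-1},\qquad 0\le j\le3,\quad n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_i=(p_0/R_i)^3$. By comparison with an integral,
$$
\sum_{i\ge1}\log(1+y_i)\le\int_0^\infty\log\big(1+(p_0/K)^3z^{-3/\theta}\big)\,dz=C_\theta(p_0/K)^\theta\le\frac\beta4p_0^\theta
$$
when $K$ is large. Since $y/(1+y)\le\log(1+y)$ and $\theta\le1$,
$$
|\nabla\log\omega_n|\le5+\frac3{p_0}\sum_{i\ge1}\frac{y_i}{1+y_i}\le5+\beta.
$$
The inequality \eqref{loss} follows from $y^{j/3}\le1+y$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{Gevrey}]
By \eqref{smooth} and Lemmas \ref{elliptic} and \ref{weights}, Proposition \ref{linear} applies to $f$ and all the $\omega_n$, with the same $\lambda_0$ and $C_0$. Set
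$$
u_n=e^{-n\lambda_0t}V^nf,\qquad E_n=\cE_{\omega_n,\lambda_0\max(n,1)}(u_n).
$$
Each $E_n$ is finite by \eqref{smooth}, and $u_n(0)=0$ for $n\ge1$. Below, the constants $C$ do not depend on $n$.

By \eqref{D}, the commutator $V'=[\cT,V]=(\mathsf a'-\mathsf b)\partial_{x_1}+\mathsf b'D_1$ commutes with $V$. Using \eqref{Leib}, we obtain $(\cL_f+n\lambda_0)u_n=g_1+g_2$ for $n\ge1$, with
$$
g_1=\sum_{\substack{i+j+l=n\\ i,j<n}}\frac{n!}{i!\,j!\,l!}\big(\mathsf be^{-\lambda_0t}\big)^lQ_{le_1}(u_i,u_j),\qquad
g_2=ne^{-\lambda_0t}V'u_{n-1}.
$$
Hence
\begin{equation}\label{En}
E_n\le C_0\|g_1\|_{\omega_n,-1}+C_0n^{-1/2}\|g_2\|_{\omega_n,0}.
\end{equation}

\emph{The collision terms.} Let
$$
\Omega=(R_{n-l+1}\cdots R_n)^2=K^{2l}\Big(\frac{n!}{(n-l)!}\Big)^{2/\theta}.
$$
By \eqref{loss}, $p_0^{2l}\omega_n\le\Omega\,\omega_{n-l}\le\Omega\min(\omega_i,\omega_j)$. So \eqref{bil-2} applies with $(\omega,\omega',\omega'')=(\omega_n,\omega_i,\omega_j)$. Since $s\ge1+2/\theta$ and $i!\,j!\le(n-l)!$, we have
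$$
\frac{n!}{i!\,j!}\Big(\frac{n!}{(n-l)!}\Big)^{2/\theta}(i!\,j!)^s\le\Big(\frac{n!}{(n-l)!}\Big)^{1+2/\theta}\big((n-l)!\big)^s\le(n!)^s.
$$
With $\epsilon_n=E_n/(n!)^s$, we conclude that
\begin{equation}\label{g1}
\|g_1\|_{\omega_n,-1}\le(n!)^s\sum_{\substack{i+j+l=n\\ i,j<n}}C^{l+1}\epsilon_i\epsilon_j.
\end{equation}

\emph{The commutator in case} (I). Here $V'=\nu t^{\nu-1}D_1$. By \eqref{D} and \eqref{loss},
\begin{equation}\label{g2-I}
n^{-1/2}\|g_2\|_{\omega_n,0}\le Cn^{1/2}R_n^3\|u_{n-1}\|_{\omega_{n-1},1}\le Cn^{\sigma_1}E_{n-1}.
\end{equation}

\emph{The commutator in case} (II). Here $g_2=5nt^{-1}u_n=5nt^4e^{-\lambda_0t}\partial_{x_1}u_{n-1}$. We expand in Fourier series in $x$ and fix $A\ge1$. Where $t^2|k|^{1/2}\ge Anp_0$, we use the first expression of $g_2$. Elsewhere $t^4|k|\le A^2n^2p_0^2$, and we use the second one. This gives
$$
n^{-1/2}|\hat g_2|\le5A^{-1/2}|k|^{1/4}p_0^{-1/2}|\hat u_n|+5A^2n^{5/2}p_0^2|\hat u_{n-1}|.
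$$
Take $A=100C_0^2$. As $n^{1/2}\|u_{n-1}\|_{\omega_{n-1},0}\le2E_{n-1}$, it follows from \eqref{loss} that
\begin{equation}\label{g2-II}
C_0n^{-1/2}\|g_2\|_{\omega_n,0}\le\tfrac12E_n+Cn^2R_n^2E_{n-1}\le\tfrac12E_n+Cn^{\sigma_2}E_{n-1}.
\end{equation}

\emph{Summation.} In both cases, \eqref{En}--\eqref{g2-II} yield, with a fixed $C_1$,
$$
\epsilon_n\le C_1\epsilon_{n-1}+\sum_{\substack{i+j+l=n\\ i,j<n}}C_1^{l+1}\epsilon_i\epsilon_j.
$$
Let $0<z\le1/(2C_1)$ and $\Sigma_N=\sum_{n=1}^N\epsilon_nz^n$, with $\Sigma_0=0$. The terms with $l=0$ have $i,j\ge1$. Therefore
$$
\Sigma_N\le C_1z(\epsilon_0+\Sigma_{N-1})+C_1\Sigma_{N-1}^2+2C_1^2z(\epsilon_0+\Sigma_{N-1})^2.
$$
If $z$ is small enough in terms of $C_1$ and $\epsilon_0$, an induction shows that $\Sigma_N\le1/(2C_1)$ for all $N$. Thus $\epsilon_n\le Cz^{-n}$. Since $\|V^nf\|_{\omega_n,\infty}\le e^{n\lambda_0T}E_n$, the proposition is proved.
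\end{proof}

\subsection{Gevrey regularities}

\begin{proof}[The proof of Theorem \ref{Main}]
Let $F(t,x,v)=p_0^5f(t,x,p)$ for $|v|<1$, and $F=0$ otherwise. By \eqref{smooth}, $F(t)\in C_c^\infty(\T^3\times\R^3)$. Since $dv=p_0^{-5}dp$ and $\omega_n\ge p_0^5$, Proposition \ref{Gevrey} gives
$$
\|(\mathsf a\partial_{x_1}+\mathsf b\partial_{v_1})^nF(t)\|_{L^2_{x,v}}\le C^{n+1}(n!)^s.
$$
Let $t\ge t_0/2$ in the shifted time, and let $(k,\eta)$ be dual to $(x,v)$. The two symbols of case (I) are linearly independent, so that
$$
|k_1|+|\eta_1|\le C\max\Big\{\Big|\frac{t^2}2k_1+t\eta_1\Big|,\ \Big|\frac{t^3}3k_1+t^2\eta_1\Big|\Big\}.
$$
The other coordinate directions are treated in the same way. Plancherel's theorem, combined with case (II), gives for $i=1,2,3$
$$
\|\partial_{x_i}^nF(t)\|_{L^2}\le C^{n+1}(n!)^{\sigma},\qquad\|\partial_{v_i}^nF(t)\|_{L^2}\le C^{n+1}(n!)^{\sigma_1}.
$$
For mixed derivatives, we use $|k^\alpha|\le\sum_i|k_i|^{|\alpha|}$, its analogue for $\eta$, and
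$$
\|\partial_x^\alpha\partial_v^\gamma F\|_{L^2}^2\le\|\partial_x^{2\alpha}F\|_{L^2}\|\partial_v^{2\gamma}F\|_{L^2},\qquad(2n)!\le4^n(n!)^2.
$$
By the Sobolev embedding,
$$
\|\partial_x^\alpha\partial_v^\gamma F(t)\|_{L^\infty}\le C^{|\alpha|+|\gamma|+1}(|\alpha|!)^\sigma(|\gamma|!)^{\sigma_1}.
$$
Finally, $f=p_0^{-5}F(t,x,v(p))$. Cauchy's inequalities in the strip $|\mathrm{Im}\,p|\le1/4$ give $|\partial_p^\gamma v|+p_0^5|\partial_p^\gamma p_0^{-5}|\le C^{|\gamma|+1}\gamma!$. So \eqref{main-est} follows from the Fa\`a di Bruno and Leibniz formulas. The assertion on $\rho_f$ follows because $p_0^{-5}$ is integrable.
\end{proof}

\section{Optimality of the Gevrey index}\label{S5}

We now add a thin beam of fast particles to an arbitrary datum in $\cU$. The beam keeps a steep leading edge, which forces large derivatives of the density.

\begin{proposition}\label{beam}
There is $c_*>0$ with the following property. Let $\tilde f_{\ini}\in\cU$, with solution $\tilde f$, and let $O\subset(0,1)\times\T^3$ be open and nonempty. Then there is a sequence $f^N_{\ini}\to\tilde f_{\ini}$ in $\mathcal D_\theta$ whose solutions satisfy, for all large $N$,
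$$
\|\partial_{x_1}^N(\rho_{f^N}-\rho_{\tilde f})\|_{L^\infty(O)}\ge c_*^N(N!)^\sigma.
$$
\end{proposition}

Theorem \ref{Optimal} is a direct consequence.

\begin{proof}[The proof of Theorem \ref{Optimal}]
The solutions are given by Proposition \ref{existence}. For $O$ in a countable basis of nonempty open sets and $m\ge1$, let $\mathcal F_{O,m}$ be the set of $f_{\ini}\in\cU$ such that
$$
\|\partial_{x_1}^N\rho_f\|_{L^\infty(O)}\le\tfrac13c_*^N(N!)^\sigma\qquad\text{for all }N\ge m.
$$
These bounds are preserved under uniform convergence of $\rho_f$, so $\mathcal F_{O,m}$ is closed in $\cU$. By Proposition \ref{beam}, it has no interior point. The set $\cU$ is open in a complete metric space. By Baire's theorem, the complement of $\bigcup\mathcal F_{O,m}$ is a dense $G_\delta$, and \eqref{opt-est} holds on it.
\end{proof}

\subsection{Construction of the beam}
After a translation in $x$, we may assume that $O$ contains a segment $\{(t,te_1):t_1\le t\le t_2\}$ with $0<t_1<t_2<1$. Let $M\ge1$ be a large constant, and define
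$$
P=(8MN)^{1/\theta},\qquad\hat P=\frac P{\sqrt{1+P^2}},\qquad\delta=\frac{\sqrt N}{P^3}+\frac1{NP^2},\qquad\ell=(M+2)\delta,\qquad y=x_1-\hat Pt.
$$
Note that $P\ge N$ and $\delta\le2N^{1-\sigma}$.

In the rest of this section, the constants $C,C_1,C_2,\dots$ depend only on $\theta$ and on the constants in \eqref{uniform}. In particular, they do not depend on $M$, which is chosen large in terms of them. The integer $N$ is then taken large in terms of $M$, $O$ and $\tilde f_{\ini}$. Thus any fixed power of $P$, $N$ or $\delta^{-1}$ is at most $e^N$.

Fix a nonnegative $\chi\in C_c^\infty(\R^3)$, supported in the unit ball, with integral one. Set
$$
h_{\ini}=P^{12}\chi(P^3x)\,\chi\big(P(p-Pe_1)\big),\qquad f^N_{\ini}=\tilde f_{\ini}+e^{-2P^\theta}h_{\ini}.
$$
Then $h_{\ini}$ has mass one, and $f^N_{\ini}\to\tilde f_{\ini}$ in $\mathcal D_\theta$. We write $f=f^N$ and $h=e^{2P^\theta}(f-\tilde f)$, so that
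$$
\cT h=Q(f,h)+\cK h,\qquad\cK h=Q(h,\tilde f),\qquad h(0)=h_{\ini}.
$$
By \eqref{uniform}, \eqref{nondiv} and Lemma \ref{kernel},
$$
|\cK h(p)|\le Cp_0^3e^{-p_0^\theta/2}\Big(|h(p)|+\int(1+|p-q|^{-2})|h(q)|\,dq\Big).
$$
Consequently, at every point $(t,x)$,
\begin{equation}\label{K}
\int e^{p_0^\theta/4}|\cK h|\,dp\le C\int|h|\,dp.
\end{equation}
We write $\langle u,\phi\rangle=\iint u\phi\,dx\,dp$, $h_\pm=\max(\pm h,0)$, and
\begin{equation}\label{P}
\cP=\cT+a[f]:\nabla_p^2+\big(\nabla_p\cdot a[f]-B[f]\big)\cdot\nabla_p.
\end{equation}
The coefficients of $\cP$ are bounded by $C$. All the estimates below come from Lemma \ref{Kato} with $g=\cK h$ and various test functions $\phi$.

\begin{lemma}\label{basic}
For $0\le t\le1$, the function $h(t)$ is supported in $|x|\le t+P^{-3}$, and
\begin{equation}\label{fast}
\langle|h|,1\rangle\le C,\qquad\iint_{p_0\ge P/2}\big(h_-+|\cK h|\big)\,dx\,dp\le Ce^{-MN}.
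\end{equation}
\end{lemma}

\begin{proof}
Let $|x|$ be the distance to the origin in $\T^3$. The functions $\phi=1$ and $\phi=(|x|-t-P^{-3})_+$ satisfy $\cP\phi\le0$ and do not depend on $p$. So \eqref{K} and Gronwall's lemma give the first bound and the assertion on the support. Next take $\phi=e^{p_0^\theta/4}$, for which $\cP\phi\le C\phi$. Since $h_-(0)=0$, we get $\langle h_-+|\cK h|,\phi\rangle\le C$. It remains to note that $\phi\ge e^{MN}$ for $p_0\ge P/2$.
\end{proof}

Since $h$ is supported in $|x|\le2<\pi$, the test functions need not be periodic from now on. We fix a smooth nonincreasing function $\eta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Estimates near the leading edge}
First we show that almost no mass lies ahead of the beam.

\begin{lemma}\label{ahead}
For $0\le t\le1$, we have $\displaystyle\iint_{y\ge\ell}|h|\,dx\,dp\le e^{(C-M)N}$.
\end{lemma}

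\begin{proof}
For large $C_1$, the function $Z=\exp\big(\sqrt N(p_0-P)-MN+C_1N(1-t)\big)$ satisfies $\cP Z\le0$. By concavity, so does $\phi=Z/(1+Z)$. We have $\phi\le1$ everywhere, and $\phi\le e^{(C-M)N}$ on the set $p_0\le P+2$, which contains the support of $h_{\ini}$. By \eqref{K} and \eqref{fast}, both $\langle h_{\ini},\phi(0)\rangle$ and $\langle|\cK h|,\phi\rangle$ are at most $e^{(C-M)N}$. Since $\phi\ge1/2$ for $|p|\ge P+M\sqrt N$, we get
\begin{equation}\label{faster}
\iint_{|p|\ge P+M\sqrt N}|h|\,dx\,dp\le e^{(C-M)N}.
\end{equation}
Now take $\phi=1-\eta(y/\delta-Mt)$. The speed $|v|$ is a concave function of $|p|$ with derivative $p_0^{-3}$. So for $|p|\le P+M\sqrt N$ we have $v_1-\hat P\le M\sqrt NP^{-3}\le M\delta$, and hence $\cP\phi\le0$. Elsewhere, $\cP\phi\le C/\delta$. By \eqref{K} and \eqref{faster},
$$
\frac d{dt}\langle|h|,\phi\rangle\le C\langle|h|,\phi\rangle+e^{(C-M)N}.
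$$
The function $\phi(0)$ vanishes on the support of $h_{\ini}$, and $\phi=1$ for $y\ge\ell$. Gronwall's lemma ends the proof.
\end{proof}

On the other hand, a much larger mass stays at the edge.

\begin{lemma}\label{edge}
For $0\le t\le1$, we have $\displaystyle\iint_{|y|\le\ell}h_+\,dx\,dp\ge e^{-CN}$.
\end{lemma}

\begin{proof}
We use a classical barrier for uniformly parabolic operators. Let $b=(1-N|p-Pe_1|^2)_+$. The function $b^3$ is $C^2$, with $|\cP b^3|\le CN$ and
$$
N^{-1}\cP b^3\ge24c_0b(1-b)-Cb^2\ge-C_2b^3.
$$
We have $|\nabla_pv_1(Pe_1)|\le P^{-3}$ and $|\nabla_p^2v_1|\le Cp_0^{-2}$. So Taylor's formula gives $|v_1-\hat P|\le C_3\delta$ on the support of $b$. Therefore the function $\phi=b^3\,\eta(|y|/\delta-C_3t)$ satisfies
$$
0\le(\cP+C_2N)\phi\le CN.
$$
It is supported in $p_0\ge P/2$. By \eqref{fast},
$$
\Big(\frac d{dt}+C_2N\Big)\langle h,\phi\rangle=\langle h,(\cP+C_2N)\phi\rangle+\langle\cK h,\phi\rangle\ge-CNe^{-MN}.
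$$
Also $\phi(0)\ge1/2$ on the support of $h_{\ini}$. Hence $\langle h,\phi\rangle\ge\frac14e^{-C_2N}$ if $M\ge C_2+1$. Finally $0\le\phi\le1$, and $\phi$ is supported in $|y|\le\ell$ if $M\ge C_3$.
\end{proof}

In the density, this mass could be cancelled by the negative part of $h$. The next lemma excludes this. The reason is that $h_-$ is carried by slow particles, which quickly fall behind the edge. Set
$$
W=\min\{1,e^{N(y-\ell)/\ell}\}.
$$

\begin{lemma}\label{signed}
There is $t\in[t_1,t_2]$ such that $\langle h(t),W\rangle\ge\frac12e^{-C_4N}$.
\end{lemma}

\begin{proof}
Let $m_\pm(t)=\langle h_\pm(t),W\rangle$. By Lemmas \ref{basic} and \ref{edge}, we have $e^{-C_4N}\le m_+\le e^{C_4N}$ on $[0,1]$, for some $C_4\ge1$. If $p_0\le P/2$, then $\hat P-v_1\ge\frac12(\hat P^2-|v|^2)\ge P^{-2}$. Thus, with $\Gamma=N/(\ell P^2)$,
$$
\cP W=\frac N\ell(v_1-\hat P)W\mathbf 1_{y<\ell}\le-\Gamma W+\frac{2N}\ell\big(\mathbf 1_{y\ge\ell}+\mathbf 1_{p_0\ge P/2}\big).
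$$
From \eqref{K}, \eqref{fast} and Lemma \ref{ahead}, we deduce
\begin{equation}\label{m-}
m_-'\le-(\Gamma-C)m_-+Cm_++e^{(C-M)N},\qquad m_-(0)=0.
\end{equation}
Let $\Gamma_1=3C_4N/(t_2-t_1)$, and let $t$ be a point where $e^{\Gamma_1t}m_+(t)$ attains its maximum over $[0,t_2]$. Comparison with $t_2$ gives $\Gamma_1(t_2-t)\le2C_4N$, so $t\ge t_1$. Moreover, $m_+(t')\le e^{\Gamma_1(t-t')}m_+(t)$ for $t'\le t$.

Now $\ell P^2=(M+2)(\sqrt N/P+1/N)\to0$, so that $\Gamma/N\to\infty$. Integrating \eqref{m-}, we find for large $M$ and $N$
$$
m_-(t)\le\frac C{\Gamma-C-\Gamma_1}\,m_+(t)+e^{(C-M)N}\le\frac12m_+(t).
$$
The lemma follows, since $\langle h,W\rangle=m_+-m_-$.
\end{proof}

\subsection{Lower bounds for the derivatives of the density}

\begin{proof}[The proof of Proposition \ref{beam}]
Let $t$ be given by Lemma \ref{signed}, and define
$$
\varphi(y)=\iint h(t,\hat Pt+y,x_2,x_3,p)\,dx_2\,dx_3\,dp
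$$
for $|\hat Pt+y|\le\pi$, extended by zero. It is smooth by Theorem \ref{Main}. We have $\int|\varphi|\le C$, and $W\le e^{-(C_4+1)N}$ for $y\le-C_4\ell$. For large $M$, Lemmas \ref{ahead} and \ref{signed} therefore give
$$
\int_{-C_4\ell}^\ell|\varphi|\,dy\ge\frac14e^{-C_4N},\qquad\int_\ell^{2\ell}|\varphi|\,dy\le e^{(C-M)N}.
$$
The interval $I=[-C_4\ell,2\ell]$ has length at most one. Let $\Pi$ be the Taylor polynomial of $\varphi$ at $0$ of degree $N-1$. Then
$$
\sup_I|\varphi-\Pi|\le\mathcal R:=\frac{|I|^N}{N!}\sup_I|\varphi^{(N)}|.
$$
Applying Lemma \ref{poly} to $\Pi(\ell\,\cdot)$, we obtain
$$
\frac14e^{-C_4N}\le\mathcal R+C_5^N\big(\mathcal R+e^{(C-M)N}\big).
$$
We now fix $M$ so that, in addition to the previous requirements, $C_5e^{C-M}\le e^{-C_4-1}$. Then $\mathcal R\ge e^{-CN}$. As $|I|\le CMN^{1-\sigma}$, we get
$$
\sup_I|\varphi^{(N)}|\ge(CM)^{-N}N!\,N^{(\sigma-1)N}\ge(CM)^{-N}(N!)^\sigma.
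$$
Recall that $f-\tilde f=e^{-16MN}h$. So there is a point $x$ with $x_1-\hat Pt\in I$ such that
$$
|\partial_{x_1}^N(\rho_f-\rho_{\tilde f})(t,x)|\ge c_*^N(N!)^\sigma,
$$
where $c_*>0$ does not depend on $N$, $O$ or $\tilde f_{\ini}$. By Lemma \ref{basic}, $|x|\le t+P^{-3}$, while $x_1\ge\hat Pt-C_4\ell$. Hence $|x-te_1|\to0$ as $N\to\infty$, and $(t,x)\in O$ for large $N$.
\end{proof}

\section{Appendix}\label{S6}

\subsection{The relativistic Landau kernel}
Let $z=v-w$. Expanding both sides, one checks that
\begin{equation}\label{form}
r^2=p_0^2q_0^2\big(|z|^2-|z\wedge v|^2\big),\qquad
S\xi\cdot\xi=p_0^2q_0^2\big(|z\wedge\xi|^2-(w\cdot(z\wedge\xi))^2\big).
\end{equation}
In particular $\Phi\ge0$ and $\Phi z=0$, which gives $Q(\mu,\mu)=0$. The following formulas are established in \cite{SG,ST} and recalled in \cite[Section 2.1]{HSTT}:
\begin{equation}\label{nondiv}
\begin{gathered}
\Psi(p,q)=\frac{2\tau^2}{p_0q_0r^3}(\tau p-q),\qquad\nabla_p\cdot\Phi(p,q)=\Psi(q,p),\\
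\nabla_p\cdot B[g]=4\int\frac{\tau}{p_0q_0r}\,g(q)\,dq+\kappa(p)g(p),
\end{gathered}
\end{equation}
where $\kappa$ is a constant multiple of $p_0^{-1}$.

\begin{lemma}\label{kernel}
With $\mathfrak m=\min(p_0,q_0)$, we have $\tau/r\le1+2\mathfrak m|p-q|^{-1}$ and
\begin{equation}\label{ker-bound}
|\Phi|\le C\mathfrak m^3\big(1+|p-q|^{-1}\big),\qquad|\Psi|\le C\mathfrak m^2\big(1+|p-q|^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
From $\frac12(p_0^{-2}+q_0^{-2})\le1-v\cdot w\le2$, we get $p_0q_0/(2\mathfrak m^2)\le\tau\le2p_0q_0$. Also
$$
\tau-1=\frac{|p-q|^2+|p\wedge q|^2}{p_0q_0+p\cdot q+1}\ge\frac{|p-q|^2}{2p_0q_0}.
$$
Since $r^2=(\tau-1)(\tau+1)$, it follows that $|p-q|\le2\mathfrak mr$ and $(\tau-1)p_0q_0\le2\mathfrak m^2r^2$. The first claim follows from $\tau\le1+r$. Furthermore,
$$
|S|\le r^2+|p-q|^2+2(\tau-1)|p||q|\le9\mathfrak m^2r^2,\qquad|\tau p-q|\le(\tau-1)|p|+|p-q|\le3p_0r.
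$$
By \eqref{Phi} and \eqref{nondiv}, we conclude that $|\Phi|\le18\mathfrak m^2\tau/r$ and $|\Psi|\le6\tau^2/r^2$.
\end{proof}

\subsection{Two elementary inequalities}

\begin{lemma}\label{Kato}
Let $f$ satisfy \eqref{uniform}, and let $\cP$ be given by \eqref{P}. Let $h$ be a classical solution of $\cT h=Q(f,h)+g$ whose derivatives in $(x,p)$ of order at most two are $O(e^{-p_0^\theta/2})$, with $e^{p_0^\theta/4}g$ integrable. Let $\phi\ge0$ be Lipschitz in $(t,x)$ and $C^2$ in $p$, and suppose that $\phi$ and these derivatives are $O(e^{p_0^\theta/4})$. Then, in the sense of distributions in time,
$$
\frac d{dt}\langle h,\phi\rangle=\langle h,\cP\phi\rangle+\langle g,\phi\rangle,\qquad
\frac d{dt}\langle u,\phi\rangle\le\langle u,\cP\phi\rangle+\langle|g|,\phi\rangle\quad\text{for }u=h_+,\ h_-,\ |h|.
$$
\end{lemma}

\begin{proof}
The identity is an integration by parts. Since $a[f]\ge0$, smooth convex approximations of the positive part give Kato's inequality
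$$
\cT h_\pm\le\nabla_p\cdot\big(a[f]\nabla_ph_\pm+B[f]h_\pm\big)\pm g\mathbf 1_{\pm h>0}
$$
in the sense of distributions. It suffices to test it against $\phi$.
\end{proof}

\begin{lemma}\label{poly}
For $A\ge1$ there is $C_A$ such that every polynomial $\Pi$ of degree less than $N$ satisfies
$$
\int_{-A}^1|\Pi|\,dy\le C_A^N\int_1^2|\Pi|\,dy.
$$
\end{lemma}

\begin{proof}
Write $\Pi(y)=\sum_{n<N}c_nL_n(2y-3)$, where the $L_n$ are the Legendre polynomials. As $|L_n|\le1$ on $[-1,1]$, we have $|c_n|\le(2n+1)\int_1^2|\Pi|$. The result follows from $|L_n(z)|\le(2|z|)^n$ for real $|z|\ge1$.
\end{proof}

\end{document}
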